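# Hadamard products of any number of linear spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernstein described the algebraic matroid of the Hadamard product of two linear spaces and conjectured a formula for $d$ factors. Antolini, Dewar and Tanigawa disproved the conjecture for $d=3$. We prove a minimum formula that is exact for every $d$, in every characteristic. We deduce that Bernstein's conjecture is true for every $d$ when the factors have the same matroid, and in particular for all Hadamard powers. Both results extend to Bergman fans of arbitrary matroids. For three different matroids we prove an exponential lower bound, which rules out every formula of Bernstein's type that is valid for all matroids.

## 1. Introduction

Let $k$ be an algebraically closed field and $E$ a set of size $m\ge1$. Throughout, linear spaces in $k^E$ lie in no coordinate hyperplane and matroids have no loops. The Hadamard product $L_1*\cdots*L_d$ is the Zariski closure of the set of coordinatewise products of points $x_i\in L_i$. In its algebraic matroid, the rank $h(F)$ of $F\subseteq E$ is the dimension of the projection to $k^F$.

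Let $M_i$ be the matroid of $L_i$, with rank function $r_i$ and Bergman fan $\Sigma_i\subseteq\mathbb R^E$. By tropicalisation, $h(F)$ is the dimension of the projection of $\Sigma_1+\dots+\Sigma_d$ to $\mathbb R^F$. We use this as the definition of $h$ for arbitrary matroids.

### Previous results

Bernstein [Be] conjectured that for complex linear spaces
$$h(F)=\min_{P}\ \sum_{S\in P}\bigl(r_1(S)+\dots+r_d(S)-(d-1)\bigr),\tag{1}$$
where $P$ ranges over the partitions of $F$. The right side is the rank function of the matroid induced by $f=r_1+\dots+r_d-(d-1)$. A set $I$ is independent in that matroid when $|F|\le f(F)$ for all nonempty $F\subseteq I$ [ADT, §2].

- Bernstein proved (1) for $d=2$. Antolini, Dewar and Tanigawa [ADT] gave a new proof. They also derived from it the formula of Draisma, Eggleston, Pendavingh, Rau and Yuen [DEPRY] for the amoeba dimension of a linear space.
- Formula (1) holds for generic linear spaces [Ba, ADT]. Powers of lines and products of generic spaces were studied earlier in [BCK].
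- Formula (1) fails for $d=3$, and so does its refinement by iterated Dilworth truncations [ADT].

I know of no previous exact minimum formula for $d\ge3$, even for the powers of a single arbitrary linear space.

### New results

**Theorem A.** For all $d\ge1$ and all matroids $M_1,\dots,M_d$ on $E$,
$$h(E)=\min_R\Bigl\{\sum_{i=1}^d\dim(\Sigma_i+R)-(d-1)\dim R\Bigr\},\tag{2}$$
where $R$ ranges over the rational subspaces of $\mathbb R^E$. Some minimiser is spanned by indicator vectors of flats of the $M_i$. In particular, (2) gives $\dim(L_1*\cdots*L_d)$ for arbitrary linear spaces over $k$.

Restricting the matroids to $F$ gives $h(F)$. Each summand in (2) involves only one matroid and can be evaluated by listing its flags of flats. For matroids of bounded rank and any $d$, Theorem A therefore gives a certificate for the upper bound that can be checked in polynomial time.

If $R$ is spanned by the indicator vectors of the parts of a partition $P$, then $\dim(\Sigma_i+R)\le\sum_{S\in P}r_i(S)$. So Bernstein's bound comes from these special subspaces. When the matroids agree, they suffice.

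**Theorem B.** If $M_1=\dots=M_d=M$ has rank function $r$, then (1) holds:
$$h(F)=\min_P\sum_{S\in P}\bigl(d\,r(S)-(d-1)\bigr).$$

Thus the algebraic matroid of every Hadamard power $L^{*d}$ can be computed in deterministic polynomial time from a rank oracle [Sch, Ch. 48]. Section 5 derives the generic Hadamard rank of a linear space and an extension of the Geiringer–Laman theorem to $d$ factors. It also proves the braid subspace conjecture of [DEPRY, §1.4], together with its analogue for every $d$.

**Theorem C.** For every $n\ge3$ there are linear spaces $L_1,L_2,L_3\subseteq\mathbb C^E$, defined over $\mathbb Q$, with $|E|=4n$ and the following properties.

1. $L_1*L_2*L_3\ne\mathbb C^E$.
2. For every family $\mathcal S$ of fewer than $2^{n-1}$ subsets of $E$, there is a matroid $M_1'$ whose ranks agree with those of $M_1$ on $\mathcal S$, and for which $(M_1',M_2,M_3)$ has $h(E)=4n$.

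Computing $h(E)$ for three matroids therefore needs at least $2^{m/4-1}$ rank queries.

Theorem C also extends the counterexamples of [ADT] to a whole class of formulas. Consider any minimum of terms, each of which uses polynomially many rank values and bounds $h(E)$ from above for all triples of matroids. Both formulas refuted in [ADT] have this form. For large $n$, every such term is at least $4n$ on the linear spaces of Theorem C, so the formula is not exact for them.

Section 8 proves the analogue of (2) for arbitrary irreducible varieties.

**Sources of ideas.** Formula (2) is modelled on Kneser's addition theorem and on the amoeba formula of Draisma, Rau and Yuen [DRY]. Related results on sums in complex abelian varieties are in [De]. Its subspace form, Theorem 4.1, is the rank formula for the union of $q$-matroids [CJ], here over $\mathbb Q$. Hiding one relaxed circuit-hyperplane, as in Section 6, is a standard method for oracle lower bounds; see [JK].

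## 2. Flags and rank functions

Write $\mathbf 1_F$ for the indicator vector of $F$, and regard $\mathbb Q^F$ as a subspace of $\mathbb Q^E$. We identify rational subspaces of $\mathbb R^E$ with subspaces of $\mathbb Q^E$. For subspaces $U,K\subseteq\mathbb Q^E$, let
$$[U,K]=\dim U-\dim(U\cap K^\perp)=\dim K-\dim(K\cap U^\perp)$$
be the rank of the standard pairing between them.

A *flag* of $M$ is a maximal chain of flats $\mathcal F:\ \emptyset=F_0\subsetneq\dots\subsetneq F_n=E$. Its *flag space* and its *cone* are
$$K_{\mathcal F}=\operatorname{span}_{\mathbb Q}\{\mathbf 1_{F_1},\dots,\mathbf 1_{F_n}\},\qquad \sigma_{\mathcal F}=\mathbb R\mathbf 1_E+\sum_{j<n}\mathbb R_{\ge0}\mathbf 1_{F_j}.$$
The Bergman fan $\Sigma_M$ is the union of these cones. A vector $v$ lies in $\sigma_{\mathcal F}$ exactly when all its superlevel sets $\{e:v_e\ge c\}$ belong to $\mathcal F$.

For a subspace $U\subseteq\mathbb Q^E$ define
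$$\rho_M(U)=\max_{\mathcal F}\,[U,K_{\mathcal F}],\qquad h(U)=\max\,[U,K_1+\dots+K_d],$$
where $K_i$ ranges over the flag spaces of $M_i$. Then $h(F)=h(\mathbb Q^F)$. Write $\rho_i=\rho_{M_i}$. We use five standard facts.

**(P1)** For $W\subseteq U$ we have $h(W)\le h(U)\le h(W)+\dim(U/W)$ and $h(U)\le\sum_i\rho_i(U)$. Also $\dim(\Sigma_M+R)=\dim R+\rho_M(R^\perp)$. In particular $\rho_M(\mathbf 1_E^\perp)=r(E)-1$.

**(P2)** The flag spaces of a direct sum are the direct sums of flag spaces of the summands. Put $N=M_1\oplus\dots\oplus M_d$ and $\Delta u=(u,\dots,u)$. Then
$$h(U)=\rho_N(\Delta U),\qquad \sum_i\rho_i(U)=\rho_N(U^{\oplus d}).$$

**(P3)** Intersecting a flag of $M$ with $F$ gives a chain of flats of $M|F$. Every flag of $M|F$ arises in this way, as one sees by taking closures. Hence $h(F)$ can be computed in the restrictions $M_i|F$. All their flag spaces contain $\mathbf 1_F$, so $h(F)\le\sum_i r_i(F)-(d-1)$ for $F\ne\emptyset$.

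**(P4)** Let $\mathcal G:\emptyset=G_0\subsetneq\dots\subsetneq G_s=E$ be a chain of flats. The flag spaces of
$$M^{\mathcal G}=\bigoplus_j(M|G_j)/G_{j-1}$$
are the spaces $K_{\mathcal F}$ for flags $\mathcal F$ of $M$ containing $\mathcal G$. For a single flat $G$ we write $M^G=M|G\oplus M/G$.

**(P5)** If $M$ is the matroid of $L\subseteq k^E$, then $\rho_M(U)$ is the transcendence degree over $k$ of the monomials $x^u$, for $u\in U\cap\mathbb Z^E$, as functions on $L$. Indeed, $L$ tropicalises to $\Sigma_M$, and tropicalisation preserves dimension and commutes with monomial maps [MS, §§3.2–3.3, 4.1–4.2]. Applied to $L_1\oplus\dots\oplus L_d$, this shows that the two definitions of $h(F)$ in the introduction agree.

Call a subspace $W$ *cyclic for $h$* if $h(W')=h(W)$ for every hyperplane $W'$ of $W$. The zero space is cyclic. Taking $d=1$ defines cyclic subspaces for $\rho_M$.

**Lemma 2.1.** Let $W$ be cyclic for $h$ and let $z\in\mathbb Q^E$. Suppose $h(W\cap z^\perp)$ is attained by a sum $K=K_1+\dots+K_d$ that contains $z$. Then $z\in W^\perp$.

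*Proof.* Otherwise $W'=W\cap z^\perp$ is a hyperplane of $W$. Since $z\in K$, we have $W\cap K^\perp=W'\cap K^\perp$. Thus $h(W)\ge[W,K]=[W',K]+1=h(W')+1$, a contradiction. ∎

## 3. The degeneration lemma

The main tool provides a single vector $v$ that works for all subspaces of $U$ at once.

**Lemma 3.1.** Let $U,V\subseteq\mathbb Q^E$ be subspaces with $\rho_M(U)<\rho_M(V)$. Then there is a rational vector $v\in\Sigma_M$ such that:

1. $v\in U^\perp$ and $v\notin V^\perp$;
2. for every subspace $U'\subseteq U$, the maximum $\rho_M(U')$ is attained by a flag $\mathcal F$ with $v\in\sigma_{\mathcal F}$.

We prove this here for matroids representable over $k$, and in Section 7 for all matroids. Sections 4 and 5 apply the lemma only to direct sums of minors of the given matroids. So the results on linear spaces do not depend on Section 7.

*Proof for representable $M$.* Let $M$ be the matroid of $L\subseteq k^E$. Let $\Omega=k(L)$ be its function field, with coordinate functions $x_e\in\Omega^\times$. Put $\Omega_U=k(x^u:u\in U\cap\mathbb Z^E)$.

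By (P5), there is $w\in V\cap\mathbb Z^E$ such that $t=x^w$ is transcendental over $\Omega_U$. Extend $t$ to a transcendence basis $t,t_2,\dots,t_p$ of $\Omega/\Omega_U$. Extend the $t$-adic valuation of $\Omega_U(t_2,\dots,t_p)(t)$ to the finite extension $\Omega$. After rescaling, we obtain a discrete valuation $\nu:\Omega^\times\to\mathbb Z$ that is trivial on $\Omega_U$ and has $\nu(x^w)>0$. Let $\tau$ be a uniformiser and $\kappa$ the residue field.

Set $v_e=\nu(x_e)$. Then $\langle u,v\rangle=\nu(x^u)$ for $u\in\mathbb Z^E$, which gives property 1.

A $k$-linear combination of elements of valuation at least $c$ has valuation at least $c$. So the superlevel sets of $v$ form a chain of flats $\mathcal G=(G_j)$, and $v\in\Sigma_M$.

Define a linear space $L'\subseteq k^E$ as follows. For each $j$ and each $k$-linear relation $\sum_{e\in G_j}c_ex_e=0$, impose the equation
$$\sum_{e\in G_j\setminus G_{j-1}}c_ez_e=0.$$
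The matroid of $L'$ is $M^{\mathcal G}$. Let $y_e\in\kappa^\times$ be the residue of $x_e\tau^{-v_e}$. Taking leading terms in the relations shows that $y=(y_e)$ is a $\kappa$-point of $L'$.

For $u\in U\cap\mathbb Z^E$, the residue of $x^u$ is $y^u$. The residue map embeds $\Omega_U$ in $\kappa$. Hence monomials with exponents in $U$ that are algebraically independent on $L$ have algebraically independent values at $y$. They are therefore algebraically independent on $L'$.

By (P5), $\rho_M(U')\le\rho_{M^{\mathcal G}}(U')$ for all $U'\subseteq U$. By (P4), this is property 2. ∎

**Corollary 3.2.** If $\rho_M(U)<\rho_M(V)$, then there is a flat $G$ with $\mathbf 1_G\notin V^\perp$ such that $\rho_{M^G}(U')=\rho_M(U')$ for all subspaces $U'\subseteq U$.

*Proof.* The vector $v$ of Lemma 3.1 is a linear combination of the indicator vectors of its superlevel sets. So one such set $G$ has $\mathbf 1_G\notin V^\perp$. Every flag whose cone contains $v$ contains $G$. Now use (P4). ∎

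**Corollary 3.3.** The function $F\mapsto h(F)$ is the rank function of a matroid.

*Proof.* Call $I$ independent if $h(I)=|I|$. By linear algebra, subsets of independent sets are independent, and $h(F)$ is the largest size of an independent subset of $F$.

Let $I,J$ be independent with $|I|<|J|$. Apply Lemma 3.1 to $N$, $U=\Delta\mathbb Q^I$ and $V=\Delta\mathbb Q^J$. Some $e\in J\setminus I$ has $\langle\Delta\mathbf 1_{\{e\}},v\rangle\ne0$. Take a flag space $K\ni v$ of $N$ with $[U,K]=|I|$. Since $v\in U^\perp$, we get $[\Delta\mathbb Q^{I\cup\{e\}},K]=|I|+1$. ∎

## 4. The formula for arbitrary factors

**Theorem 4.1.** For every subspace $U\subseteq\mathbb Q^E$,
$$h(U)=\min_{W\subseteq U}\Bigl\{\dim(U/W)+\sum_{i=1}^d\rho_i(W)\Bigr\}.$$
The minimum is attained at a subspace $W$ that is cyclic for $h$ and satisfies $h(W)=\sum_i\rho_i(W)$ and $W\subseteq\mathbf 1_E^\perp$.

*Proof.* The inequality $\le$ is (P1).

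Choose $W\subseteq U$ of least dimension with $h(U)=h(W)+\dim(U/W)$. A hyperplane $W'$ of $W$ with $h(W')=h(W)-1$ would satisfy the same equation. Hence $W$ is cyclic. Every flag space contains $\mathbf 1_E$, so Lemma 2.1 gives $W\subseteq\mathbf 1_E^\perp$.

Suppose $h(W)<\sum_i\rho_i(W)$. By (P2), this says $\rho_N(\Delta W)<\rho_N(W^{\oplus d})$. Lemma 3.1 gives a vector $v=(v_1,\dots,v_d)$ with $v_i\notin W^\perp$ for some $i$.

Apply property 2 to the subspace $\Delta(W\cap v_i^\perp)$. It shows that $h(W\cap v_i^\perp)$ is attained by flag spaces with $v\in K_1\oplus\dots\oplus K_d$. In particular $v_i\in K_1+\dots+K_d$. Lemma 2.1 now gives $v_i\in W^\perp$, a contradiction.

So $h(W)=\sum_i\rho_i(W)$, and $W$ attains the minimum. ∎

**Proof of Theorem A.** Take $U=\mathbb Q^E$ in Theorem 4.1 and substitute $R=W^\perp$. By (P1), this gives (2).

For the statement about flats, let $W$ be the cyclic minimiser. For every hyperplane $W'$ of $W$,
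$$\sum_i\rho_i(W')\ge h(W')=h(W)=\sum_i\rho_i(W).$$
So $W$ is cyclic for each $\rho_i$.

Let $R$ be the span of all vectors $\mathbf 1_G\in W^\perp$ with $G$ a flat of some $M_i$. Suppose $\rho_i(W)<\rho_i(R^\perp)$ for some $i$. Corollary 3.2 gives a flat $G$ of $M_i$ with $\mathbf 1_G\notin R$, such that $\rho_i(W\cap\mathbf 1_G^\perp)$ is attained by a flag containing $G$. Lemma 2.1, applied to $\rho_i$, gives $\mathbf 1_G\in W^\perp$. Then $\mathbf 1_G\in R$, a contradiction.

Thus $\rho_i(R^\perp)\le\rho_i(W)$ for all $i$. Since $\dim R\le\dim W^\perp$, the space $R$ is a minimiser in (2). ∎

## 5. Factors with the same matroid

By Theorem 4.1, the values of $h$ on subspaces of $W$ depend only on the values of the $\rho_i$ on subspaces of $W$. When the matroids agree, this lets us split all $d$ factors along the same flat.

**Proof of Theorem B.** Both sides are matroid rank functions, so we compare independent sets. By (P3), it suffices to prove the following statement.

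> If $|F|-1\le d\,(r(F)-1)$ for every nonempty $F\subseteq E$, then $h(E)=m$.

We use induction on $m$, so $h(F)=|F|$ for every proper subset $F$ of $E$. Suppose that $h(E)<m$, and write $\rho=\rho_M$.

*Step 1: find a flat.* Theorem 4.1 gives a subspace $W\subseteq\mathbf 1_E^\perp$, cyclic for $h$, with
$$d\,\rho(W)=h(W)<\dim W.\tag{3}$$
By hypothesis, $\dim W\le m-1\le d(r(E)-1)$. Hence
$$\rho(W)<r(E)-1=\rho(\mathbf 1_E^\perp).$$
Apply Corollary 3.2 with $U=W$ and $V=\mathbf 1_E^\perp$. We obtain a flat $G\ne\emptyset,E$ such that $\rho_{M^G}=\rho$ on all subspaces of $W$.

*Step 2: split every factor.* Let $h'$ be the function $h$ for $d$ copies of $M^G$. By Theorem 4.1, $h'=h$ on all subspaces of $W$. In particular, $W$ is cyclic for $h'$.

*Step 3: show that $W$ is supported outside $G$.* A sum of $d$ flag spaces of $M^G$ has the form $A\oplus B$. Here $A\subseteq\mathbb Q^G$ is a sum of $d$ flag spaces of $M|G$, and $B\subseteq\mathbb Q^{E\setminus G}$ is a sum of $d$ flag spaces of $M/G$. The spaces $A$ and $B$ can be chosen independently.

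Since $h(G)=|G|$, the choice $A=\mathbb Q^G$ is available by (P3). Making this choice only enlarges $A\oplus B$. So every value of $h'$ is attained by a sum containing $\mathbb Q^G$. Lemma 2.1, applied to $h'$, gives $\mathbb Q^G\subseteq W^\perp$. That is, $W\subseteq\mathbb Q^{E\setminus G}$.

*Step 4: conclude.* By (P1) and (3),
$$h(E\setminus G)\le h(W)+|E\setminus G|-\dim W<|E\setminus G|.$$
This contradicts the induction hypothesis, because $G\ne\emptyset$. ∎

**Remark 5.1 (two arbitrary matroids).** Lemma 3.1 also recovers Bernstein's theorem, for all pairs of matroids. In the same induction, suppose $h(E)<m\le r_1(E)+r_2(E)-1$. Put
$$N=M_1\oplus M_2,\qquad U=\{(u,-u):u\in\mathbb Q^E\},\qquad V=(\mathbf 1_E,\mathbf 1_E)^\perp.$$
Then $\rho_N(U)=h(E)<\rho_N(V)$. The lemma gives $v=(y,y)$ with $y$ nonconstant. A proper nonempty superlevel set $G$ of $y$ is a flat of both matroids. By property 2, replacing each $M_i$ by $M_i^G$ leaves $h$ unchanged. Hence $h(E)=h(G)+h(E\setminus G)=m$, a contradiction.

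### Consequences

Antolini, Montúfar and Oneto [AMO] characterise the varieties of finite generic Hadamard rank and ask for bounds on this rank. For linear spaces, Theorem B gives its exact value.

**Corollary 5.2.** Suppose $m\ge2$ and the matroid of $L\subseteq k^E$ is simple. The least $d$ with $L^{*d}=k^E$ is
$$\max_{F\subseteq E,\ |F|\ge2}\left\lceil\frac{|F|-1}{r(F)-1}\right\rceil.$$

**Corollary 5.3.** Let $(V,E)$ be a graph without loops, and let $p_{i,c}$ be variables, for $i\in V$ and $1\le c\le d$. The polynomials
$$\prod_{c=1}^d(p_{i,c}-p_{j,c}),\qquad ij\in E,$$
are algebraically independent over $k$ if and only if $|F|\le d|V(F)|-(2d-1)$ for every nonempty $F\subseteq E$.

*Proof.* Apply Theorem B to the graphic matroid. For connected $F$, the stated inequality is $|F|-1\le d(r(F)-1)$. For disconnected $F$, each of the two inequalities follows by summing it over the components. ∎

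For $d=2$ and $k=\mathbb C$, this is the Geiringer–Laman theorem after a linear change of variables.

**Corollary 5.4.** For every matroid $M$ and every $d\ge1$, the minimum of
$$d\dim(\Sigma_M+R)-(d-1)\dim R$$
over rational subspaces $R$ is attained at $R_P=\operatorname{span}\{\mathbf 1_S:S\in P\}$ for some partition $P$ of $E$.

*Proof.* The minimum is $h(E)$ by Theorem A. By (P3), the projection of a flag space to $\mathbb Q^S$ has dimension at most $r(S)$, and it contains $\mathbf 1_S$. So $\dim(\Sigma_M+R_P)\le\sum_{S\in P}r(S)$. Take an optimal partition in Theorem B. ∎

The case $d=2$ is the conjecture in [DEPRY, §1.4], proved there for matroids representable over $\mathbb C$. That case also follows from Remark 5.1.

The next result extends the theorem on generic linear spaces in [ADT], which is the case $L=\mathbb C^E$.

**Corollary 5.5.** Let $L\subseteq k^E$ have matroid $M$ with rank function $r$. Let $L_i\subseteq L$ be a generic subspace of dimension $n_i\ge1$. Then
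$$\dim(L_1*\cdots*L_d)=\min_P\Bigl\{|P|+\sum_{i=1}^d\min\Bigl(n_i-1,\ \sum_{S\in P}(r(S)-1)\Bigr)\Bigr\}.$$

*Proof.* The matroid $M_i$ is the truncation of $M$ to rank $n_i$. We claim that for $W\subseteq\mathbf 1_E^\perp$,
$$\rho_i(W)=\min(n_i-1,\rho_M(W)).$$
The inequality $\le$ is clear. Let $s$ be the right side. Choose flats $F_1\subsetneq\dots\subsetneq F_s$ of $M$ whose indicator vectors are independent modulo $W^\perp$, with $\sum_j r(F_j)$ as small as possible. Put $F_0=\emptyset$.

As $F'$ ranges over the flats in $F_j$ that cover $F_{j-1}$, the sets $F'\setminus F_{j-1}$ partition $F_j\setminus F_{j-1}$. So $F_j$ can be replaced by some such $F'$ while keeping independence. Minimality forces $r(F_j)=j$. The $F_j$ are therefore flats of $M_i$, which proves the claim.

Theorem 4.1 now gives
$$h(E)=\min_{I\subseteq\{1,\dots,d\}}\Bigl\{\sum_{i\notin I}(n_i-1)+\min_{W\subseteq\mathbf 1_E^\perp}\bigl(m-\dim W+|I|\,\rho_M(W)\bigr)\Bigr\}.$$
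The inner minimum equals $\min_P\{|P|+|I|\sum_{S\in P}(r(S)-1)\}$. For $I\neq\emptyset$ this follows from Theorems 4.1 and B, and for $I=\emptyset$ both equal $1$. Minimising over $I$ for each fixed $P$ gives the result. ∎

## 6. Three different matroids

**Proof of Theorem C.** Let $E=\{a_j,b_j,c_j,c_j':j\in\mathbb Z/n\}$, and let $C$ be the set of all $c_j$ and $c_j'$. Define three linear spaces with coordinates $z_e$:

- $L_1$ is parametrised by $z_{a_j}=x_j-x_{j+1}$, $\ z_{b_j}=x_j+x_{j+1}$ and $z_{c_j}=z_{c_j'}=t$.
- $L_2$ is given by the equations $z_{a_j}=z_{c_j}$ and $z_{b_j}=z_{c_j'}$.
- $L_3$ is given by the equations $z_{a_j}=z_{c_j'}$ and $z_{b_j}=z_{c_j}$.

At a general point of $L_1*L_2*L_3$,
$$\sum_j\frac{z_{a_j}z_{b_j}}{z_{c_j}z_{c_j'}}=\sum_j\frac{x_j^2-x_{j+1}^2}{t^2}=0.$$
This proves part 1.

Write $M_1=M\oplus U_{1,2n}$, where $M$ has rank $n$ on $E\setminus C$. Let $H=\{g_1,\dots,g_n\}$, where $g_j\in\{a_j,b_j\}$ and $g_j=b_j$ for an even number of indices $j$. There are $2^{n-1}$ such sets.

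Any $n-1$ of the linear forms indexed by $H$ are independent. The common zeros of all $n$ form a line spanned by a vector in $\{\pm1\}^n$, and the other $n$ forms take the values $\pm2$ at this vector. So $H$ is both a circuit and a hyperplane of $M$.

Declaring $H$ to be a basis gives a matroid $M_H$ whose rank function differs from that of $M$ only at $H$ [Ox, §1.5]. Since $|\mathcal S|<2^{n-1}$, we can choose $H$ different from $S\setminus C$ for every $S\in\mathcal S$. Then $M_1'=M_H\oplus U_{1,2n}$ agrees with $M_1$ on $\mathcal S$.

Every proper subset of $H$ is a flat of $M_H$, because adding any new element to it gives an independent set. So $M_1'$ has a flag space $K_1$ containing
$$\mathbf 1_{\{g_1\}},\ \dots,\ \mathbf 1_{\{g_{n-1}\}},\ \mathbf 1_C.\tag{4}$$
The matroids $M_2$ and $M_3$ each have only one flag space, namely $K_i=L_i\cap\mathbb Q^E$. The space $(K_2+K_3)^\perp$ has the basis
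$$u_j=\mathbf 1_{\{a_j,b_j\}}-\mathbf 1_{\{c_j,c_j'\}},\qquad j=1,\dots,n.$$
Pairing the vectors in (4) with $(u_1,\dots,u_n)$ gives the first $n-1$ unit vectors and $(-2,\dots,-2)$. These are linearly independent. Hence $K_1+K_2+K_3=\mathbb Q^E$, which proves part 2. ∎

## 7. The degeneration lemma for all matroids

Let $n=r(E)$. Give each maximal cone of $\Sigma=\Sigma_M$ weight one, so that $\Sigma$ is a balanced fan of dimension $n$. A *PL function* is a continuous, positively homogeneous, rational piecewise linear function on $\mathbb R^E$.

We use the intersection product of PL functions with balanced fans [AR]. If $C$ is a one-dimensional balanced fan with primitive ray generators $v$ and weights $\omega(v)$, then
$$\deg(\varphi\cdot C)=\sum_v\omega(v)\varphi(v).$$
In particular, these degrees determine $C$.

For $u\in\mathbb Q^E$ put $\varphi_u=|\langle u,\cdot\rangle|$. For a list $B=(u_1,\dots,u_s)$ put $C(B)=\varphi_{u_1}\cdots\varphi_{u_s}\cdot\Sigma$. We use two known results.

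**(T1) Stable intersection** [MS, §3.6; JY]. The cycle $C(B)$ has nonnegative weights. Its support is the union of the sets $\sigma_{\mathcal F}\cap B^\perp$ over the flags with $[\operatorname{span}B,K_{\mathcal F}]=s$. In particular, it is nonzero exactly when such a flag exists.

Indeed, $C(B)$ is zero if the $u_j$ are linearly dependent. Otherwise it is a positive multiple of the stable intersection of $\Sigma$ with $B^\perp$.

**(T2) Lorentzian property** [Ro, BL]. For convex PL functions $\psi_1,\dots,\psi_p$, the polynomial
$$\deg\bigl((t_1\psi_1+\dots+t_p\psi_p)^n\cdot\Sigma\bigr)$$
is Lorentzian in the sense of [BH]. Thus its support is M-convex, and each of its quadratic partial derivatives has a Hessian with at most one positive eigenvalue.

To match this with [Ro], note that $\Sigma$ is the support of the Bergman fan of $M\oplus U_{1,1}$ modulo the all-ones vector. Bergman fans are Lorentzian, and this property does not depend on the quasiprojective simplicial fan structure. Choose such a structure on whose cones all the $\psi_j$ are linear, and approximate the $\psi_j$ by strictly convex functions.

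*Proof of Lemma 3.1.* Call a finite set $I\subseteq\mathbb Q^E$ *free* if $\rho_M(\operatorname{span}I)=|I|$. Subsets of free sets are free, and every free set extends by unit vectors to a free set of size $n$.

Apply (T2) to the functions $\varphi_u$, with $u$ in any finite set containing the unit vectors. By (T1), the resulting polynomial is multiaffine, and its monomials correspond to the free sets of size $n$. M-convexity is then the basis exchange axiom. So the free sets are the independent sets of a matroid of rank $n$ on $\mathbb Q^E$. In it, a subspace $U$ has rank $\rho_M(U)$. Bases and closures below refer to this matroid.

Choose a basis $I$ of $U$. Since $\rho_M(U)<\rho_M(V)$, some $w\in V$ lies outside the closure of $I$. Extend $I\cup\{w\}$ to a basis $B\cup\{w\}$, with $I\subseteq B$ and $|B|=n-1$. Let $\mathcal H$ be the closure of $B$. It contains $U$.

*Claim.* The one-dimensional cycles $C(B')$, for bases $B'$ of $\mathcal H$, all have the same support.

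By basis exchange, it suffices to compare two bases $B_0\cup\{a\}$ and $B_0\cup\{b\}$. Consider the symmetric form
$$q(\varphi,\varphi')=\deg(\varphi\varphi'\cdot C(B_0)).$$
Every PL function is a difference of convex PL functions. So by (T2), $q$ has at most one positive eigenvalue on each finite-dimensional space of PL functions.

The set $B_0\cup\{a,b\}$ lies in $\mathcal H$ and is not free. So (T1) gives
$$q(\varphi_a,\varphi_a)=q(\varphi_a,\varphi_b)=q(\varphi_b,\varphi_b)=0.$$
Suppose the functionals $q(\varphi_a,\cdot)$ and $q(\varphi_b,\cdot)$ were linearly independent. Then there would be $\varphi,\varphi'$ such that $\varphi_a,\varphi_b,\varphi,\varphi'$ have Gram matrix
$$\begin{pmatrix}0&I_2\\ I_2&*\end{pmatrix}.$$
This matrix has two positive eigenvalues, a contradiction. Hence the cycles $C(B_0\cup\{a\})$ and $C(B_0\cup\{b\})$ are proportional. Both are nonzero by (T1), which proves the claim.

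Since $B\cup\{w\}$ is free, $\deg(\varphi_w\cdot C(B))>0$. So some primitive ray generator $v$ of $C(B)$ has $\langle w,v\rangle\ne0$. Thus $v\in\Sigma$ and $v\notin V^\perp$.

Let $U'\subseteq U$ be a subspace, and extend a basis of $U'$ to a basis $B'$ of $\mathcal H$. By the claim, $v$ lies in the support of $C(B')$. By (T1), $v\in (B')^\perp$, and there is a flag $\mathcal F$ with $v\in\sigma_{\mathcal F}$ and $[\operatorname{span}B',K_{\mathcal F}]=n-1$. This flag attains $\rho_M(U')$, which proves property 2.

Finally let $u\in U$. If $\{u\}$ is free, it lies in a basis of $\mathcal H$, so $\langle u,v\rangle=0$. Otherwise $u$ vanishes on all of $\Sigma$. Hence $v\in U^\perp$. ∎

## 8. Arbitrary varieties

Let $T=(k^\times)^E$. For a subvariety $X$ and a subtorus $H$, write $X/H$ for the closure of the image of $X$ in $T/H$.

**Theorem 8.1.** For irreducible closed subvarieties $X_1,\dots,X_d\subseteq T$, in any characteristic,
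$$\dim(X_1*\cdots*X_d)=\min_H\Bigl\{\dim H+\sum_{i=1}^d\dim(X_i/H)\Bigr\},$$
where $H$ ranges over the subtori of $T$.

*Proof.* Let $Z$ be the closure in $T$ of $X_1\cdots X_d$. The inequality $\le$ holds because $Z/H$ is the Hadamard product of the $X_i/H$.

Take $H$ to be the identity component of the stabiliser of $Z$. Then $\dim Z=\dim H+\dim(Z/H)$, and $Z/H$ has finite stabiliser. Passing to $T/H$, it suffices to show that $\dim Z=\sum_i\dim X_i$ when $Z$ has finite stabiliser.

Suppose instead that $\dim Z<\sum_i\dim X_i$. Let $\Omega$ be the function field of $X_1\times\dots\times X_d$. Let $x_i\in T(\Omega)$ be the generic points, and put $z=x_1\cdots x_d$. Some coordinate of some $x_i$, say of $x_1$, is transcendental over $k(z)$. As in Section 3, there is a discrete valuation $\nu$ of $\Omega$, trivial on $k(z)$, with $v=\nu(x_1)\ne0$.

Since $k$ is perfect, Cohen's structure theorem identifies the completion of $\Omega$ with $\kappa((\tau))$ as a $k$-algebra. For $\lambda\in k^\times$, the substitution $\tau\mapsto\lambda\tau$ fixes $k$, so $x_1(\lambda\tau)$ is a point of $X_1$. Hence
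$$x_1(\lambda\tau)\,x_2(\tau)\cdots x_d(\tau)=z(\tau)\,\frac{x_1(\lambda\tau)}{x_1(\tau)}$$
is a point of $Z$. Its coordinates are units of $\kappa[[\tau]]$, and setting $\tau=0$ gives $\lambda^vz(0)\in Z$.

The residue map embeds $k(z)$ in $\kappa$, so $z(0)$ is a generic point of $Z$ over $k$. Therefore $\lambda^vZ=Z$ for all $\lambda\in k^\times$. This contradicts the finiteness of the stabiliser. ∎

## 9. What remains open

The matroids $M_1'$ in Theorem C are not claimed to be representable. So the theorem does not exclude a deterministic polynomial-time algorithm for arbitrary linear spaces given by matrices, and Theorem A does not supply one. I also do not know whether $L_1^{*a}*L_2^{*b}$ always satisfies an iterated Dilworth truncation formula.
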